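\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\begin{center}
{\bf\Large Short proofs of the exact stability and instability regions for two-dimensional multi-order fractional systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\textbf{Abstract:} Brandibur and Kaslik described when a planar linear system with two Caputo derivatives is stable or unstable, both for given orders and for all orders at once. We give short proofs of their three theorems, based on the range of a single three-term function. One boundary case needs a correction: the system is asymptotically stable for all orders exactly when $a_{11}+a_{22}<0<\det(A)$ and $\max\{a_{11},a_{22}\}\le\min\{1,\det(A)\}$, where the last inequality is not strict.

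\section{Introduction}

Fractional derivatives are a common way of building memory into a model \cite{Podlubny}. Different components may call for different orders, and these are seldom known accurately. It is therefore useful to have stability criteria both for given orders and uniformly in the orders.

For linear systems with a single order, stability is decided by Matignon's theorem \cite{Matignon}. With several orders, one has to locate the roots of a transcendental characteristic function. Block triangular systems are treated in \cite{DST}, explicit sufficient conditions for planar systems are obtained from the argument principle in \cite{DTT}, and computational tests in any dimension are developed in \cite{DHTT,DH}.

The exact planar results are due to Brandibur and Kaslik. They considered one fractional and one classical derivative in \cite{BK17}, and two fractional orders $q_1<q_2$ in \cite{BK18}. In \cite{BK21} they found the stability region for arbitrary fixed orders, and characterised the matrices which are stable, or unstable, for all orders. Their proof counts roots by a priori bounds and Rouch\'e's theorem, computes a transversality condition, and determines the set swept out by all the critical curves through a critical point analysis in two variables. We know of no other complete proof of the order-independent characterisations.

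The purpose of this paper is to prove the three theorems of \cite{BK21} without any of these steps. We write the characteristic equation as $G(s)=a_{22}$ and ask which real values $G$ takes on the right half-plane. For fixed orders, the open mapping theorem shows that these values form a half-line. The order-independent theorems are proved directly, with no use of the critical curves. The instability theorem comes from minimising $G$ on the positive axis, and the stability theorem from the inequality of arithmetic and geometric means. The stability theorem is false on two half-lines as stated in \cite{BK21}, and we prove its corrected form (see Remark \ref{rem.corr}). Statements and numbering quoted from \cite{BK21} are those of its arXiv version; we have not checked them against the revised journal text.

Several ingredients are borrowed. The parametrisation of the critical curve comes from \cite{BK18}. The sufficiency argument in Theorem \ref{thm.instab}, the inequality of Lemma \ref{lem.ineq} and its use for Theorem \ref{thm.stab} come from \cite{BK21}, although the inequality receives a much shorter proof here. Letting the orders tend to zero is also an idea of \cite{BK21}. The principle that stability changes only through imaginary roots is that of the classical D-decomposition method \cite{Neimark}.

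Section 2 fixes the terminology. Section 3 states the order-independent theorems, treats fixed orders, and then proves the order-independent theorems. Section 4 concludes. The Appendix recalls the proof of the standard criterion linking stability to characteristic roots.

\section{Preliminaries}

Let $A=(a_{ij})$ be a real $2\times2$ matrix and let $q_1,q_2\in(0,1]$. We study the system with Caputo derivatives
\begin{equation}\label{sys}
\begin{cases}
{}^c\!D^{q_1}x(t)=a_{11}x(t)+a_{12}y(t),\\
{}^c\!D^{q_2}y(t)=a_{21}x(t)+a_{22}y(t).
\end{cases}
\end{equation}
Each initial value determines a unique solution on $[0,\infty)$, which is continuous and exponentially bounded \cite[Section 2]{DTT}. Let $X(t)$ be the matrix solution with $X(0)=I$. By linearity, the usual Lyapunov notions take the following form.

\begin{definition}
System \eqref{sys} is \emph{stable} if $X$ is bounded, and \emph{unstable} otherwise. It is \emph{asymptotically stable} if $X(t)\to0$, and \emph{$\mathcal O(t^{-\alpha})$-asymptotically stable} if $\|X(t)\|=\mathcal O(t^{-\alpha})$, as $t\to\infty$.
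\end{definition}

Throughout, complex powers are principal values, and
$$a=a_{11},\qquad b=a_{22},\qquad \delta=\det(A),\qquad q=\min\{q_1,q_2\},$$
$$H=\{s\in\mathbb C:\Re(s)>0\},\qquad H^*=\{s\in\mathbb C:\Re(s)\ge0,\ s\ne0\}.$$
Exchanging $x$ and $y$ exchanges $(a,q_1)$ with $(b,q_2)$ and preserves $\delta$.

\section{Main results}

The characteristic function of \eqref{sys} is
$$\Delta(s)=s^{q_1+q_2}-as^{q_2}-bs^{q_1}+\delta .$$
As in \cite{BK21}, we start from the standard Laplace transform criterion. It is stated in \cite[Theorem 1]{BK18} for orders below $1$, and the Appendix covers all orders in $(0,1]$.

\begin{prop}\label{prop}
Let $\delta\neq0$.
\begin{itemize}
\item[i.] If $\Delta$ has no root in $H^*$, then \eqref{sys} is $\mathcal O(t^{-q})$-asymptotically stable.
\item[ii.] If $\Delta$ has a root in $H^*$, then \eqref{sys} is not asymptotically stable. If it has a root in $H$, then \eqref{sys} is unstable.
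\end{itemize}
\end{prop}

For $\delta>0$ we write
$$\Delta(s)=s^{q_1}\bigl(G(s)-b\bigr),\qquad G(s)=s^{q_2}-as^{q_2-q_1}+\delta s^{-q_1}.$$
For any positive $q_1,q_2$, the middle exponent lies strictly between the other two. Hence, uniformly in $\arg s$,
\begin{equation}\label{ends}
G(s)\sim\delta s^{-q_1}\quad(s\to0),\qquad G(s)\sim s^{q_2}\quad(s\to\infty).
\end{equation}
In particular $G(r)\to+\infty$ as $r\to+\infty$. The intermediate value theorem and Proposition \ref{prop} then give:
\begin{equation}\label{test}
\text{if $G(r)\le b$ for some $r>0$, then \eqref{sys} is unstable.}
\end{equation}

\subsection{Fractional-order-independent stability and instability results}

The next two theorems correspond to Theorems 3.1 and 3.2 of \cite{BK21}. They are proved in Section \ref{sec.proofs}.

\begin{theorem}[Instability for all orders]\label{thm.instab}
$ $
\begin{itemize}
\item[i.] If $\delta<0$, then \eqref{sys} is unstable for all $q_1,q_2\in(0,1]$.
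\item[ii.] If $\delta>0$, then \eqref{sys} is unstable for all $q_1,q_2\in(0,1]$ if and only if
\begin{equation}\label{U}
a+b\ge\delta+1\qquad\text{or}\qquad a>0,\ b>0,\ ab\ge\delta .
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}[Stability for all orders]\label{thm.stab}
System \eqref{sys} is asymptotically stable for all $q_1,q_2\in(0,1]$ if and only if
\begin{equation}\label{S}
a+b<0<\delta\qquad\text{and}\qquad\max\{a,b\}\le\min\{1,\delta\}.
\end{equation}
\end{theorem}

\begin{rem}\label{rem.corr}
Theorem 3.2 of \cite{BK21} has $\max\{a,b\}<\min\{1,\delta\}$ in place of the last inequality. Its sufficiency part is contained in Theorem \ref{thm.stab}. Its necessity part fails exactly on the two half-lines where $a+b<0$ and $\max\{a,b\}=\min\{1,\delta\}>0$. For example,
$$A=\begin{pmatrix}-2&1\\-3&1\end{pmatrix}$$
has $b=\delta=1$ and gives an asymptotically stable system for all orders. Points of these half-lines are limits of points on the critical curves defined below. They lie on none of the curves, contrary to \cite[Lemma 3.5]{BK21}.
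\end{rem}

\subsection{Fractional-order-dependent stability and instability results}

Fix $\delta>0$ and $q_1,q_2\in(0,1]$, and put $\theta_k=q_k\pi/2$. If $q_1\ne q_2$, let $\rho_k=\sin\theta_k/\sin(\theta_2-\theta_1)$ and let $\Gamma$ be the curve
\begin{equation}\label{curve}
a=\rho_2r^{q_1}-\delta\rho_1r^{-q_2},\qquad b=\delta\rho_2r^{-q_1}-\rho_1r^{q_2},\qquad r>0 .
\end{equation}
Since $\rho_1\rho_2>0$, the two coordinates are monotone bijections $(0,\infty)\to\mathbb R$, one increasing and the other decreasing. If $q_1=q_2$, let $\Gamma$ be the line $a+b=2\sqrt\delta\cos\theta_1$. In both cases $\Gamma$ is the graph $b=\phi(a)$ of a decreasing bijection $\phi:\mathbb R\to\mathbb R$. It is the curve $\Gamma(\delta,q_1,q_2)$ of \cite{BK21}, as the substitution $r=\delta^{1/(q_1+q_2)}e^\omega$ in \eqref{curve} shows. The following is Theorem 3.3 of that paper.

\begin{theorem}[Fixed orders]\label{thm.q}
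Let $\delta>0$ and $q_1,q_2\in(0,1]$.
\begin{itemize}
\item[i.] $\Delta$ has a pair of purely imaginary roots if and only if $b=\phi(a)$.
\item[ii.] System \eqref{sys} is $\mathcal O(t^{-q})$-asymptotically stable if and only if $b<\phi(a)$.
\item[iii.] If $b>\phi(a)$, then \eqref{sys} is unstable.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Statement (i).} Roots come in conjugate pairs and $\Delta(0)\ne0$, so we consider $s=ir$ with $r>0$. If $q_1\neq q_2$, then $\Delta(ir)=0$ if and only if both $e^{-i\theta_1}\Delta(ir)$ and $e^{-i\theta_2}\Delta(ir)$ are real. Their imaginary parts are
\begin{align*}
&r^{q_2}\left[r^{q_1}\sin\theta_2-\delta r^{-q_2}\sin\theta_1-a\sin(\theta_2-\theta_1)\right],\\
&r^{q_1}\left[r^{q_2}\sin\theta_1-\delta r^{-q_1}\sin\theta_2+b\sin(\theta_2-\theta_1)\right],
\end{align*}
and they vanish exactly when \eqref{curve} holds. If $q_1=q_2$, then $G(ir)=(ir)^q+\delta(ir)^{-q}-a$ is real only for $r^q=\sqrt\delta$, where it equals $2\sqrt\delta\cos\theta_1-a$.

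\emph{Statements (ii) and (iii).} Fix $a$, and let $K=G(H^*)\cap\mathbb R$ be the set of those $b$ for which $\Delta$ has a root in $H^*$. By \eqref{ends}, it has three properties.
\begin{itemize}
\item It is closed, because $|G(s)|\to\infty$ as $s\to0$ and as $s\to\infty$.
\item It is unbounded above, because $G(r)\to+\infty$ as $r\to+\infty$.
\item It is bounded below. Indeed, $s^{q_2}$ and $\delta s^{-q_1}$ lie in $H^*$, so $G(s)$ is not a negative number when $|s|$ is large or small. On the remaining compact part of $H^*$, the function $G$ is bounded.
\end{itemize}
By the open mapping theorem, $G(H)$ is open. A boundary point of $K$ in $\mathbb R$ must therefore be a value of $G$ on the imaginary axis, and by (i) it equals $\phi(a)$. Hence $K=[\phi(a),\infty)$. For $b>\phi(a)$, the roots in $H^*$ lie in $H$, again by (i). Proposition \ref{prop} now gives both statements.
\end{proof}

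\subsection{Proofs of the fractional-order-independent results}\label{sec.proofs}

\begin{lemma}\label{lem.ineq}
If $q_1,q_2\in(0,1]$ and $s\in H^*$, then $\Re\left(s^{q_2}+s^{q_2-q_1}+s^{-q_1}\right)\ge1$.
\end{lemma}

\begin{proof}
Replacing $s$ by $1/s$ exchanges $q_1$ and $q_2$, so we may assume $\lambda=q_1/q_2\le1$. Write $s^{q_2}=Re^{i\theta}$ with $|\theta|\le\pi/2$. By concavity, $\cos k\theta\ge1-k$ for $k\in[0,1]$. The real part in question is therefore
$$R\cos\theta+R^{1-\lambda}\cos\bigl((1-\lambda)\theta\bigr)+R^{-\lambda}\cos(\lambda\theta)\ \ge\ \lambda R^{1-\lambda}+(1-\lambda)R^{-\lambda}\ \ge\ 1,$$
by the weighted inequality of arithmetic and geometric means.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.instab}]
\emph{Statement (i).} Since $\Delta(0)<0$ and $\Delta(r)\to+\infty$, there is a positive root, and Proposition \ref{prop} applies.

\emph{Statement (ii), sufficiency.} For all positive $q_1,q_2$,
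\begin{equation}\label{values}
G(1)=\delta+1-a,\qquad\text{and}\qquad G(a^{1/q_1})=\delta/a\quad\text{if }a>0 .
\end{equation}
Condition \eqref{U} says precisely that one of these values is at most $b$. Now apply \eqref{test}.

\emph{Statement (ii), necessity.} Suppose that \eqref{U} fails. We first find exponents $q_1,q_2>0$, possibly larger than $1$, for which $G>b$ on $(0,\infty)$. A small increase of $a$ keeps \eqref{U} false and lowers $G$ on $(0,\infty)$, so for this step we may assume $a\notin\{1,\delta\}$. We have
$$G'(r)=r^{q_2-q_1-1}\left[q_2(r^{q_1}-a)-q_1(\delta r^{-q_2}-a)\right].$$
The bracket increases with $r$, so $G$ attains its minimum over $(0,\infty)$ at any zero of the bracket. We place this zero at one of the two points in \eqref{values}.
\begin{itemize}
\item If $a$ is not between $1$ and $\delta$, then $1-a$ and $\delta-a$ have the same sign. For $q_1=|1-a|$ and $q_2=|\delta-a|$, the bracket vanishes at $r=1$. Thus $\min G=\delta+1-a>b$.
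\item If $a$ is between $1$ and $\delta$, then $\ln a$ and $\ln(\delta/a)$ have the same sign. For $q_1=|\ln a|$ and $q_2=|\ln(\delta/a)|$, the point $r=a^{1/q_1}$ satisfies $r^{q_1}=a=\delta r^{-q_2}$, so the bracket vanishes there. Thus $\min G=\delta/a>b$.
\end{itemize}

It remains to shrink the exponents. By \eqref{ends}, the solutions of $G(s)=b$ in $H^*$ form a compact set, and none of them is real. Hence, for small $\varepsilon\in(0,1)$, none lies in the sector $|\arg s|\le\varepsilon\pi/2$, and also $\varepsilon q_1,\varepsilon q_2\le1$. For the orders $(\varepsilon q_1,\varepsilon q_2)$ the characteristic equation is $G(s^\varepsilon)=b$. It has no root in $H^*$, because $s\mapsto s^\varepsilon$ maps $H^*$ into that sector. By Proposition \ref{prop}, the system with these orders is asymptotically stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.stab}]
\emph{Sufficiency.} Assume \eqref{S} and, by symmetry, $a\le b$. Then $m=\max\{b,0\}$ satisfies $m\le1$, $m\le\delta$ and $m<-a$. For $s\in H^*$, the numbers $s^{q_2}$ and $s^{-q_1}$ have nonnegative real parts, and $\Re(s^{q_2-q_1})>0$ because $|q_2-q_1|<1$. By Lemma \ref{lem.ineq},
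$$\Re\, G(s)>m\,\Re\left(s^{q_2}+s^{q_2-q_1}+s^{-q_1}\right)\ge m\ge b .$$
So $\Delta$ has no root in $H^*$, and Proposition \ref{prop} applies.

\emph{Necessity.} The classical case $q_1=q_2=1$ gives $a+b<0<\delta$. By \eqref{test}, we have $b<G(r)$ for all $r>0$ and all orders. Letting $(q_1,q_2)$ tend to $(0,1)$ and to $(1,0)$ yields, respectively,
$$b\le\delta+(1-a)r\qquad\text{and}\qquad b\le1+(\delta-a)/r\qquad\text{for all }r>0 .$$
Let $r\to0$ in the first inequality and $r\to\infty$ in the second. This gives $b\le\min\{1,\delta\}$, and the same bound holds for $a$ by symmetry.
\end{proof}

\section{Conclusions}

The stability and instability regions of \eqref{sys} can be read off from the real values of $G$ on the right half-plane, without counting roots or following them across the imaginary axis. The argument also settles the boundary of the order-independent stability region.

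In higher dimensions the characteristic function is still affine in each diagonal entry, so one can again solve for that entry. The resulting function may have poles and may take several real values on the imaginary axis. Whether the method still yields explicit regions there is left open.

\section*{Appendix}

\subsection*{A.1. Proof of Proposition \ref{prop}}

The argument is standard (compare \cite{BK18,DTT}). Put $D(s)=\operatorname{diag}(s^{q_1},s^{q_2})$, so that $\Delta=\det(D-A)$. For large $\Re(s)$, the Laplace transform of $X$ satisfies
\begin{equation}\label{lap}
(D(s)-A)\widehat X(s)=s^{-1}D(s).
\end{equation}

\emph{Statement (i).} Since $\Delta(0)\neq0$ and $|\Delta(s)|\to\infty$ as $s\to\infty$, compactness gives $\theta\in(\pi/2,\pi)$ such that $\Delta$ has no root with $|\arg s|\le\theta$. In this sector, $\widehat X$ continues analytically as $s^{-1}(D-A)^{-1}D$. This function is $\mathcal O(|s|^{q-1})$ at $0$ and $\mathcal O(|s|^{-1})$ at infinity, hence $\mathcal O(|s|^{q-1})$ throughout. Moving the inversion contour to the rays $\arg s=\pm\theta$ gives
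$$\|X(t)\|\le C\int_0^\infty e^{tr\cos\theta}r^{q-1}\,dr=C't^{-q}.$$

\emph{Statement (ii).} Let $s_0\in H^*$ be a root, and choose a row vector $v\ne0$ with $vA=vD(s_0)$. If $X$ is bounded, then \eqref{lap} holds on all of $H$ by analyticity. For $s=s_0+\varepsilon$ with $\varepsilon>0$, it gives
$$v\bigl(D(s)-D(s_0)\bigr)\widehat X(s)=s^{-1}vD(s).$$
As $\varepsilon\to0$, the right side tends to $s_0^{-1}vD(s_0)\ne0$. The left side has norm at most $C\varepsilon\int_0^\infty e^{-(\Re(s_0)+\varepsilon)t}\|X(t)\|\,dt$, which tends to $0$ if $s_0\in H$ or if $X(t)\to0$. Either case is a contradiction. \qed

\begin{thebibliography}{10}

\bibitem{BK17} O. Brandibur, E. Kaslik, Stability properties of a two-dimensional system involving one Caputo derivative and applications to the investigation of a fractional-order Morris--Lecar neuronal model, \emph{Nonlinear Dynam.} 90 (2017), 2371--2386; arXiv:1612.05389.

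\bibitem{BK18} O. Brandibur, E. Kaslik, Stability of two-component incommensurate fractional-order systems and applications to the investigation of a FitzHugh--Nagumo neuronal model, \emph{Math. Methods Appl. Sci.} 41 (2018), 7182--7194; arXiv:1709.09544.

\bibitem{BK21} O. Brandibur, E. Kaslik, Exact stability and instability regions for two-dimensional linear autonomous multi-order systems of fractional-order differential equations, arXiv:1910.07237; revised version in \emph{Fract. Calc. Appl. Anal.} 24 (2021), 225--253.

\bibitem{DH} K. Diethelm, S. Hashemishahraki, A stability testing algorithm for incommensurate fractional differential equation systems, arXiv:2603.02269.

\bibitem{DHTT} K. Diethelm, S. Hashemishahraki, H. D. Thai, H. T. Tuan, A constructive approach for investigating the stability of incommensurate fractional differential systems, arXiv:2312.00017.

\bibitem{DST} K. Diethelm, S. Siegmund, H. T. Tuan, Asymptotic behavior of solutions of linear multi-order fractional differential systems, \emph{Fract. Calc. Appl. Anal.} 20 (2017), 1165--1195.

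\bibitem{DTT} K. Diethelm, H. D. Thai, H. T. Tuan, Asymptotic behaviour of solutions to non-commensurate fractional-order planar systems, \emph{Fract. Calc. Appl. Anal.} 25 (2022), 1324--1360; arXiv:2205.01744.

\bibitem{Matignon} D. Matignon, Stability results for fractional differential equations with applications to control processing, in \emph{Computational Engineering in Systems Applications}, Lille, 1996, 963--968.

\bibitem{Neimark} Yu. I. Neimark, \emph{Stability of Linearized Systems} (in Russian), Leningrad, 1949.

\bibitem{Podlubny} I. Podlubny, \emph{Fractional Differential Equations}, Academic Press, 1999.

\end{thebibliography}

\end{document}
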